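# Casimir Forces between Compact Objects from the Large-Distance Series Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scattering formula for the Casimir energy of two compact objects generates a series in inverse separation, which has been regarded as useful only when the objects are far apart. We prove that this series is Borel summable and that its sum is the exact energy, with all multiple scatterings included, for as long as a plane separates the objects. The shapes are arbitrary, and the bounding spheres may overlap. The result covers a scalar field with Dirichlet, Neumann or Robin conditions, and the electromagnetic field with perfect conductors or dispersive insulators. For ideal boundaries, the Borel transform can be singular only at even multiples of the resonances of the individual objects, and these control the late coefficients. We rearrange the series into a convergent one, prove that the original series diverges for spheres, and account for the irregular signs of its known electromagnetic coefficients.

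## I. Introduction

Two neutral objects interact because each scatters the quantum fluctuations that reach it from the other. Emig, Graham, Jaffe and Kardar [1,2] expressed this interaction through the transition matrices $\mathbb T^\alpha$ of the objects and universal translation matrices $\mathbb U^{\alpha\beta}$. For a real scalar field or the electromagnetic field,

$$
\mathcal E(d)=\frac{\hbar c}{2\pi}\int_0^\infty d\kappa\,\ln\det\left(1-\mathbb T^1\mathbb U^{12}\mathbb T^2\mathbb U^{21}\right)\;\sim\;\frac{\hbar c}{\pi}\sum_{j\ge3}\frac{B_j}{d^{\,j}},\tag{1.1}
$$

where $d$ is the distance between origins fixed in the objects. Each $B_j$ involves finitely many low-frequency coefficients of the $\mathbb T$-matrices.

This method has two limitations. The partial wave formula is derived for disjoint bounding spheres. In addition, the series is only asymptotic, from which Ref. [1] concludes that it gives no access to short distances.

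The purpose of this paper is to remove both limitations. Let $d_0$ be the separation above which a plane normal to the line of origins fits between the objects. For spheres, $d_0=R_1+R_2$ is contact. Let $\kappa_\nu$ be the scattering resonances of the two objects, each taken alone, and let $\kappa_*=\min|\kappa_\nu|$. Our main result is

$$
\mathcal E(d)=\frac{\hbar c}{\pi}\int_0^\infty dt\,e^{-td}\rho(t)\quad\text{for all }d>d_0,\qquad \rho(t)=\sum_{j\ge3}\frac{B_j\,t^{j-1}}{(j-1)!}.\tag{1.2}
$$

The series for $\rho$ converges for $|t|<2\kappa_*$. It continues analytically along every path that avoids the points $2p\kappa_\nu$, $p=1,2,\dots$, and the integral converges absolutely. We prove this for objects of any Lipschitz shape, both for a scalar field with Robin conditions $\phi-\lambda\partial_n\phi=0$, $0\le\lambda\le\infty$, and for perfect conductors.

Earlier work bears on Eq. (1.2) from two directions. The first concerns the determinant. Kenneth and Klich [3] wrote it without reference to a basis and proved convergence of the multiple scattering expansion for dielectrics. Plane wave forms appear in Refs. [4,5], and plane waves were used in light scattering to handle overlapping bounding spheres [6]. Hanisch, Hofmann, Strohmaier and Waters identified boundary integral versions of the determinant with relative traces [7]. We take the determinant as our starting point. These approaches evaluate it from scattering data at all frequencies.

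The second direction concerns the series. Feinberg and Sucher [8] wrote two-photon exchange as a Laplace integral over a spectral function, and our $\rho$ extends their idea to all numbers of scatterings. Ref. [2] gives ten coefficients for conducting spheres and states, without proof, that the series diverges. The series has been summed at weak coupling [9] and in a nonretarded model at second order [10]. It has also been matched to short-distance results by Padé approximants [11]. We know of no earlier proof that the $B_j$ determine the energy, and of no formula for their growth.

Section II collects the scattering theory we need. Section III derives Eq. (1.2) and the growth of the $B_j$, and treats dielectrics and more than two objects. Section IV gives two ways of summing the series and applies the results to spheres. Two Appendices contain the technical estimates.

## II. Foundations

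We first define the scattering amplitude of one object, and then write the energy in plane waves. The section ends with a bound on reflection, which lets us make the separation complex. We put $\mathcal E=(\hbar c/\pi)E$. The constants $C$, $M$ and $a$ may change from line to line.

### A. The scattering amplitude

Each object $\Omega_\alpha$ is the closure of a bounded Lipschitz domain with connected complement. It is described in its own coordinates, and the second origin lies at $d\hat{\mathbf z}$ from the first. We set

$$
h_1=\max_{\Omega_1}z,\qquad h_2=-\min_{\Omega_2}z,\qquad d_0=h_1+h_2,
$$

and assume $d_0\ge0$. Any two objects with disjoint convex hulls can be placed in this setting with $d>d_0$. It suffices to put the origins at the closest points of the hulls.

Let $L_0$ denote $-\nabla^2$ or $\operatorname{curl}\operatorname{curl}$, and let $G_0=(L_0+\kappa^2)^{-1}$. The Green's function $G$ outside one object is defined by the quadratic form

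$$
Q(w)=\int\left(|\nabla w|^2+\kappa^2|w|^2\right)+\frac1\lambda\oint|w|^2 .
$$

For a conductor, $\nabla$ is replaced by curl, the surface term is absent, and $w$ has no tangential component on the surface. Between compactly supported sources, $G$ continues meromorphically to all $\kappa$ (Appendix A). Its nonzero poles are the resonances. They satisfy $\operatorname{Re}\kappa_\nu\le0$, and we write $\mathcal R$ for the set of resonances of both objects.

Suppose that $u$ solves $(L_0+\kappa^2)u=0$ near the object. Choose a smooth, compactly supported $\tilde u$ that equals $u$ there. Then $J_u=(L_0+\kappa^2)\tilde u$ is an external source that produces the incident field $u$. With $\langle f,g\rangle=\int f\cdot g$, define

$$
F(v,u)=\langle J_v,(G_0-G)J_u\rangle=\langle J_v,\tilde u\rangle-\langle J_v,GJ_u\rangle .\tag{2.1}
$$

This form is symmetric. It does not depend on the extensions, because $GJ_u=\tilde u$ whenever $\tilde u$ vanishes near the object. On regular partial waves, $F$ is the $\mathbb T$-matrix up to normalization.

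### B. Plane wave translation formula

Label evanescent waves by $k=(\gamma,\varphi,\sigma)$, with $\gamma\ge\kappa$, and set

$$
u_k^\pm=\mathbf e_\sigma e^{\pm\mathbf K\cdot\mathbf x},\qquad \mathbf K=iq\,\hat{\mathbf q}+\gamma\hat{\mathbf z},\qquad q^2=\gamma^2-\kappa^2,\qquad \hat{\mathbf q}=(\cos\varphi,\sin\varphi,0).
$$

For the scalar field $\mathbf e_\sigma=1$. The two electromagnetic polarizations are $\hat{\boldsymbol\varphi}=\hat{\mathbf z}\times\hat{\mathbf q}$ and $\mathbf K\times\hat{\boldsymbol\varphi}/\kappa$. Weyl's expansion of the Green's function reads, for $z'>z$,

$$
G_0(\mathbf x,\mathbf x')=\int dk\;u_k^+(\mathbf x)\otimes u_k^-(\mathbf x'),\qquad \int dk=\frac1{8\pi^2}\sum_\sigma\int_\kappa^\infty d\gamma\int_0^{2\pi}d\varphi .\tag{2.2}
$$

Translation by $d\hat{\mathbf z}$ is therefore multiplication by $e^{-\gamma d}$. Define the kernels $\mathbb A_1(k,k')=F_1(u_k^+,u_{k'}^+)$ and $\mathbb A_2(k,k')=F_2(u_k^-,u_{k'}^-)$. Then

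$$
E(d)=\frac12\int_0^\infty d\kappa\,\ln\det(1-\mathbb N),\qquad \mathbb N=\mathbb A_1e^{-\gamma d}\mathbb A_2e^{-\gamma d}.\tag{2.3}
$$

This is the determinant of Refs. [3–5]. It agrees with Eq. (1.1) when the bounding spheres are disjoint. Indeed, in either basis the trace of the $p$-th power is the cyclic contraction of $F_1$ and $F_2$ with $2p$ free Green's functions, and both expansions of $G_0$ converge uniformly with their derivatives near the objects.

Appendix A establishes two bounds. For $\gamma,\gamma'\ge\kappa>0$ and any $\epsilon>0$,

$$
|\mathbb A_\alpha(k,k')|\le C_\epsilon\,e^{(h_\alpha+\epsilon)(\gamma+\gamma')}.\tag{2.4}
$$

For the second bound, call a set *admissible* if it is compact and disjoint from $\mathcal R$, or if it is a sector $|\arg\kappa|\le\vartheta<\pi/2$. For $\kappa\neq0$ in such a set and all complex $\gamma,\gamma'$,

$$
|\mathbb A_\alpha(k,k')|\le M\,e^{a(|\kappa|+|\gamma|+|\gamma'|)}.\tag{2.5}
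$$

Both bounds are uniform as $\kappa\to0$.

### C. Reflection and complex separations

Fix $\epsilon>0$ and put $\tilde{\mathbb A}_\alpha=e^{-(h_\alpha+\epsilon)\gamma}\mathbb A_\alpha e^{-(h_\alpha+\epsilon)\gamma}$. By Eq. (2.4), applied with $\epsilon/2$, its Hilbert–Schmidt norm on $L^2(dk)$ is bounded uniformly in $\kappa>0$. We now show that

$$
\|\tilde{\mathbb A}_\alpha\|\le1 .\tag{2.6}
$$

The argument is Dirichlet–Neumann bracketing, combined with the image operator used in Ref. [3].

Move the origin to $z=h_1+\epsilon$. Object 1 then lies in $z<0$, and $\mathbb A_1$ becomes $\tilde{\mathbb A}_1$. For a smooth real source $J$ with compact support in $z>0$,

$$
\langle J,GJ\rangle=\sup_w\,[\,2\langle J,w\rangle-Q(w)\,].
$$

Requiring $w$ to vanish in $z<0$ lowers the supremum. Discarding the part of $Q$ that comes from $z<0$ raises it. The two resulting half-space problems have Green's functions $(1\mp\Theta)G_0$, where $\Theta$ reflects a field in $z=0$. Hence

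$$
|\langle J,(G_0-G)J\rangle|\le\langle J,\Theta G_0J\rangle .
$$

Put $\hat J(k)=\langle u_k^-,J\rangle$. Since $\Theta u_k^+=\overline{u_k^-}$, Eq. (2.2) shows that the right side is $\int dk\,|\hat J|^2$. Both sides are real symmetric forms, so polarization gives, for complex sources as well,

$$
\left|\int dk\,dk'\,\hat J'(k)\,\tilde{\mathbb A}_1(k,k')\,\hat J(k')\right|=|\langle J',(G_0-G)J\rangle|\le\|\hat J'\|\,\|\hat J\|.
$$

The functions $\hat J$ are dense. To see this, suppose that $g\in L^2(dk)$ annihilates them all. Then $\int dk\,g\,u_k^-$ vanishes in $z>0$, and Fourier inversion gives $g=0$. This proves Eq. (2.6) for object 1. Object 2 is treated by exchanging $u^+$ and $u^-$.

We may now write the round trip as $\tilde{\mathbb A}_1e^{-\gamma\delta}\tilde{\mathbb A}_2e^{-\gamma\delta}$, with $\delta=d-d_0-2\epsilon$. For complex $d$ with $\operatorname{Re}\delta\ge\epsilon$, Eq. (2.6) and the Hilbert–Schmidt bound give $|\operatorname{tr}\mathbb N^p|\le Ce^{-2p\kappa\epsilon}$. The expansion

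$$
E(d)=-\sum_{p\ge1}\frac1{2p}\int_0^\infty d\kappa\,\operatorname{tr}\mathbb N^p\tag{2.7}
$$

is then dominated by a multiple of $\sum p^{-2}$. Thus **$E$ is holomorphic for $\operatorname{Re}d>d_0$ and bounded on each half-plane $\operatorname{Re}d\ge b>d_0$.**

## III. Evaluation of the Borel Sum

### A. Round trips as Laplace integrals

Performing the angular integrals and polarization sums first, we have

$$
\operatorname{tr}\mathbb N^p=\int_{\gamma_i\ge\kappa}d^{2p}\gamma\;e^{-d\sum\gamma_i}\,W_p(\kappa;\gamma_1,\dots,\gamma_{2p}),
$$

$$
W_p=\sum_{\sigma_i}\int\prod_{i=1}^{2p}\frac{d\varphi_i}{8\pi^2}\;\prod_{i=1}^p\mathbb A_1(k_{2i-1},k_{2i})\,\mathbb A_2(k_{2i},k_{2i+1}),\qquad k_{2p+1}=k_1 .
$$

The square roots $q_i$ cause no branching. The substitution $(q_i,\varphi_i)\to(-q_i,\varphi_i+\pi)$ preserves $\mathbf K_i$ and at most reverses the polarization vector, which occurs twice. So $W_p$ is even in each $q_i$. By Eq. (2.5) it is bounded near $q_i=0$ and near $\kappa=0$, so these singularities are removable. Hence $W_p$ is entire in the $\gamma_i$ and meromorphic in $\kappa$, with poles only in $\mathcal R$.

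Now change variables to

$$
s=2p\kappa,\qquad \gamma_i=\kappa+\tau y_i,\qquad y_i\ge0,\qquad \sum_i y_i=1 .
$$

The exponent $\sum\gamma_i$ becomes $t=s+\tau$. The $p$-th term of Eq. (2.7) is then the Laplace transform of

$$
\rho_p(t)=\int_0^t ds\,\Phi_p(s,t-s),\qquad
\Phi_p(s,\tau)=-\frac{\tau^{2p-1}}{4p^2}\int d^{2p-1}y\;W_p\!\left(\frac{s}{2p};\frac s{2p}+\tau y_i\right).\tag{3.1}
$$

All integrations in Eq. (3.1) are over compact sets, so $t$ may be complex. The simplex of the $y_i$ has volume $1/(2p-1)!$. If $s/2p$ lies in a fixed admissible set, Eq. (2.5) therefore gives

$$
|\Phi_p(s,\tau)|\le\frac{M^{2p}|\tau|^{2p-1}}{(2p-1)!}\,e^{a(|s|+|\tau|)},\qquad |\rho_p(t)|\le\frac{(M|t|)^{2p}}{(2p)!}\,e^{a|t|}.\tag{3.2}
$$

The second bound requires the whole segment $[0,t/2p]$ to lie in that set. The constants do not depend on $p$.

The factorial makes the sum over round trips converge. Thus $\rho=\sum_p\rho_p$ is holomorphic in the disc $|t|<2\kappa_*$ and in the half-plane $\operatorname{Re}t>0$. It satisfies $|\rho(t)|\le e^{a|t|}$ for $|\arg t|\le\pi/4$.

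For large $\operatorname{Re}d$, all sums and integrals converge absolutely, and $E(d)=\int_0^\infty e^{-td}\rho(t)\,dt$. Watson's lemma yields the expansion (1.1), with $B_j=\rho^{(j-1)}(0)$. Asymptotic expansions are unique, so $\rho$ is the function in Eq. (1.2).

### B. Convergence down to $d_0$

It remains to find the growth of $\rho$ on the positive axis. Fix $b>d_0$ and let $S(t)=\int_0^t(t-t')\rho(t')\,dt'$. Its Laplace transform is $E(d)/d^2$. By Sec. II C, the inversion integral converges absolutely and can be shifted to $\operatorname{Re}d=b$. This gives $|S(t)|\le Ce^{bt}$ for $t\ge0$.

We also have $|S(t)|\le Ce^{a|t|}$ for $|\arg t|\le\pi/4$. The function $S(t)e^{-bt+i\sqrt2at}$ is therefore of exponential type in $0\le\arg t\le\pi/4$ and bounded on both edges. The Phragmén–Lindelöf theorem bounds it throughout the sector. Treating the lower sector in the same way, we obtain

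$$
|S(t)|\le Ce^{b\operatorname{Re}t+\sqrt2a|\operatorname{Im}t|}.
$$

Cauchy's formula transfers this bound to $\rho=S''$. For every $b>d_0$ and $r<2\kappa_*$,

$$
|\rho(t)|\le C_{b,r}\,e^{b\operatorname{Re}t}\qquad\text{if }\operatorname{dist}\big(t,[0,\infty)\big)\le r .\tag{3.3}
$$

Near the origin this requires no further argument, since the region lies in the union of the disc and half-plane of Sec. III A.

The Laplace integral thus converges absolutely for $\operatorname{Re}d>d_0$. It is holomorphic there, as is $E$, and the two agree for large $d$. They agree throughout the half-plane, which proves Eq. (1.2).

### C. Singularities and late coefficients

The function $\Phi_p$ is entire in $\tau$ and meromorphic in $s$. We can therefore continue $\rho_p$ along any path that avoids $2p\mathcal R$, by integrating along that path in Eq. (3.1). By Eq. (3.2), the tail $\sum_{p\ge P}\rho_p$ is holomorphic for $|t|<2P\kappa_*$. A given path thus involves only finitely many singular terms, and $\rho$ continues along every path that avoids the points $2p\kappa_\nu$.

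To obtain the late coefficients, choose $r\in(2\kappa_*,4\kappa_*)$ so that all resonances with $|2\kappa_\nu|\le r$ have modulus $\kappa_*$. The terms with $p\ge2$ contribute $O(j!\,r^{-j})$ to $B_j$. For $p=1$, write $\Phi_1=\sum_{n\ge1}\phi_n(s)\tau^n/n!$. Termwise integration gives

$$
\rho_1^{(j-1)}(0)=\sum_{n=1}^{j-2}\phi_n^{(j-2-n)}(0),\qquad \phi_1(s)=-\tfrac14f(s/2),\qquad f(\kappa)\equiv W_1(\kappa;\kappa,\kappa).\tag{3.4}
$$

At $\gamma=\kappa$ the waves travel along the axis. So $f$ is the product of the two backscattering amplitudes, traced over polarizations.

Let $m\ge1$ bound the orders of the poles of $W_1$ on $|\kappa|=\kappa_*$. Cauchy's formula in $\tau$ gives $|\phi_n(s)|\le Ce^{an}$ on $|s|=r$ and on small circles around the poles. The residue theorem then gives

$$
|\phi_n^{(i)}(0)|\le Ce^{an}\,i!\,(i+1)^{m-1}(2\kappa_*)^{-i}.
$$

Since $(j-2-n)!\le(j-4)!/(n-2)!$, the terms with $n\ge2$ in Eq. (3.4) add up to $O\big((j-4)!\,j^{m-1}(2\kappa_*)^{-j}\big)$. The term with $n=1$ equals $-2^{1-j}f^{(j-3)}(0)$. Evaluating it by residues, we find

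$$
B_j=-\frac{(j+m-4)!}{4\,(m-1)!}\left[\sum_{|\kappa_\nu|=\kappa_*}D_\nu\,(2\kappa_\nu)^{3-j}+O\!\left(\frac{(2\kappa_*)^{-j}}{j}\right)\right],\tag{3.5}
$$

where $D_\nu=\lim_{\kappa\to\kappa_\nu}(1-\kappa/\kappa_\nu)^mf(\kappa)$.

A nontrivial finite sum of distinct phase factors has positive mean square in $j$. Hence, if some $D_\nu\ne0$,

$$
\limsup_{j\to\infty}|B_j/j!|^{1/j}=\frac1{2\kappa_*},\tag{3.6}
$$

and the series (1.1) diverges at every separation.

### D. Dielectrics and more than two objects

Consider a nonmagnetic insulator with permittivity $1+\eta(\kappa)$ at imaginary frequency. Let $\eta$ be a nonnegative constant plus finitely many Lorentz terms $\Lambda^2/(\Lambda_0^2+\Gamma\kappa+\kappa^2)$, with $\Lambda_0>0$ and $\Gamma\ge0$. The resolvent identity gives

$$
F(v,u)=\big\langle\kappa v,\ \eta\,(1+\eta\kappa^2G_0)^{-1}\kappa u\big\rangle_\Omega=\big\langle\kappa v,\ (\eta-\eta^2\kappa^2G)\,\kappa u\big\rangle_\Omega .
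$$

The fields $\kappa u_k^\pm$ are polynomials in $\kappa,\gamma,q$ times exponentials.

On $L^2(\Omega)$, the operator $\kappa^2G_0=(\kappa^2-\nabla\nabla)(-\nabla^2+\kappa^2)^{-1}$ is entire in $\kappa$ and nonnegative at $\kappa=0$. The first expression is therefore holomorphic in a disc about zero. For $\operatorname{Re}\kappa>0$ we have $\operatorname{Re}(\kappa\eta)\ge0$, which implies $\|\kappa^2G\|\le|\kappa|/\operatorname{Re}\kappa$. The second expression is then bounded in sectors.

This proves Eqs. (2.4) and (2.5) in the disc and in sectors. The proof of Eq. (2.6) is unchanged, since the part of $Q$ inside the object is nonnegative. Equations (1.2) and (3.3) therefore hold for these dielectrics, with $\kappa_*$ replaced by the radius of the disc.

Next consider $N$ ideal objects with origins at $d\,\mathbf Y_\alpha$. The logarithm of the $N$-body determinant of Ref. [1] expands into closed walks among the objects. Take a walk with $n$ legs of lengths $\ell_id$, and put $\ell=\sum\ell_i$. Apply Eq. (2.2) along the axis of each leg, noting that the proof of Eq. (2.5) does not require a common axis.

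The variables $s=\ell\kappa$ and $t=\sum\ell_i\gamma_i$ again give an integral of the form (3.1), now bounded by $(M|t|)^ne^{a|t|}/n!$. There are at most $N^n$ such walks, so their sum converges. The $N$-body series is therefore Borel summable to the exact energy for all sufficiently large $d$. Its Borel transform can be singular only at the points $\ell\kappa_\nu$. We have not determined the smallest permitted $d$ when $N>2$.

## IV. Applications

We first turn Eq. (1.2) into two prescriptions that use the $B_j$ directly. We then evaluate Eq. (3.5) for spheres, and close with objects of general shape.

### A. Optimal truncation and a convergent series

Integrating Eq. (1.2) by parts $n$ times leaves the remainder $d^{-n}\int_0^\infty e^{-td}\rho^{(n)}(t)\,dt$. Cauchy's formula and Eq. (3.3) give, for $d>b>d_0$ and $r<2\kappa_*$,

$$
\Big|E(d)-\sum_{j\le n}B_jd^{-j}\Big|\le\frac{C_{b,r}\;n!}{(rd)^n\,(d-b)} .\tag{4.1}
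$$

Stopping at $n=\lfloor rd\rfloor$ leaves an error $O(e^{-rd})$.

To reach short distances we use the classical passage from a Laplace integral to a factorial series [12]. Choose $0<\mu\le\kappa_*$ and put $t=-\mu\ln(1-w)$. The unit disc in $w$ maps into $|\operatorname{Im}t|<\pi\mu/2$, $\operatorname{Re}t>-\mu\ln2$. This region lies within $1.8\,\mu$ of the positive axis, so Eq. (3.3) applies to $\rho$ and to $\rho'$.

Consequently $\rho=\sum a_nw^n$ satisfies $|d\rho/dw|\le C|1-w|^{-\mu b-1}$. Integration over the circle $|w|=1-1/n$ gives $a_n=O(n^{\mu b-1})$. Let $c(n,i)$ be the unsigned Stirling numbers, defined by $[-\ln(1-w)]^i/i!=\sum_nc(n,i)\,w^n/n!$. Integrating $E=\mu\int_0^1(1-w)^{\mu d-1}\rho\,dw$ term by term, we obtain

$$
\mathcal E(d)=\frac{\hbar c}{\pi}\sum_{n\ge2}\frac{\sum_{j=3}^{n+1}c(n,j-1)\,\mu^jB_j}{\mu d\,(\mu d+1)\cdots(\mu d+n)} .\tag{4.2}
$$

The $n$-th term is $O(n^{-1-\mu(d-b)})$ for every $b>d_0$. The series therefore converges absolutely for all $d>d_0$. Its partial sums need only finitely many low-frequency multipole coefficients, even when the bounding spheres overlap.

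### B. Spheres with Robin boundary conditions

Let $\zeta=\lambda/R$ and $\xi=\kappa R$. Normalize the modified spherical Bessel functions by $\mathrm i_0=\sinh\xi/\xi$ and $\mathrm k_0=e^{-\xi}/\xi$. Separation of variables gives $\mathbb A_\alpha=4\pi f_\alpha(\kappa,x)$, where $x=\mathbf K\cdot\mathbf K'/\kappa^2$ and

$$
f_\alpha(\kappa,x)=\frac1\kappa\sum_l(2l+1)\,t_l\,P_l(x),\qquad t_l=\frac{\mathrm i_l-\zeta\xi\,\mathrm i_l'}{\mathrm k_l-\zeta\xi\,\mathrm k_l'} .\tag{4.3}
$$

Thus $W_1$ is the azimuthal average of $f_1f_2$.

As a check on normalization, take two Dirichlet spheres of unit radius. Then $W_1=1+2\kappa+\frac73\kappa^2+2\gamma_1\gamma_2+\dots$ and $W_2=1+\dots$. Equation (2.7) gives

$$
B_3=B_4=-\tfrac14,\qquad B_5=-\tfrac{37}{24}-\tfrac1{16}=-\tfrac{77}{48},
$$

in agreement with Ref. [1].

Appendix B shows that the resonances of smallest modulus have $l\le1$. They are the smallest roots of

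$$
(1+\zeta+\zeta\xi)\left[\zeta\xi^2+(1+2\zeta)(1+\xi)\right]=0 .\tag{4.4}
$$

Each belongs to a single $l$, and each is simple unless $\zeta=1/2$. The numerator of $t_l$ cannot vanish there, because the Wronskian of $\mathrm i_l$ and $\mathrm k_l$ is nonzero.

For Dirichlet and Neumann conditions the smallest root is $\xi=-1$. Near it,

$$
f_\alpha(\kappa,1)\simeq \frac{g_\alpha e^{-2}R}{1+\xi},\qquad g=3\ \ (\text{Dirichlet},\ l=1),\qquad g=-1\ \ (\text{Neumann},\ l=0).
$$

For equal radii, write $B_j=b_jR^{j-1}$. Equation (3.5) with $m=2$ becomes

$$
b_j=2g_1g_2\,e^{-4}\,\frac{(-1)^j(j-2)!}{2^j}\left[1+O(1/j)\right].\tag{4.5}
$$

The six Dirichlet coefficients listed in Ref. [1] are all negative. Equation (4.5) shows that the signs must eventually alternate.

We now prove divergence, with the exact rate (3.6), for arbitrary radii and all $\zeta_\alpha\in[0,\infty]$ other than $1/2$. If the spheres share a resonance of modulus $\kappa_*$, then $m=2$ and $D_\nu\ne0$, so Sec. III C applies.

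Otherwise, suppose that only sphere 1 resonates at some $\kappa_\nu$ of modulus $\kappa_*$. The residue $H(x)$ of $f_1f_2$ is a nonzero multiple of $P_l(x)f_2(\kappa_\nu,x)$. This entire function is not identically zero, because $t_{l'}\neq0$ for large $l'$ by the small-argument form of $\mathrm i_{l'}$. Let it vanish to order $n\ge0$ at $x=1$. In Eq. (3.1) at $\kappa=\kappa_\nu$,

$$
x-1=\frac{\tau}{\kappa_\nu}\left(1-2\sqrt{y_1y_2}\cos(\varphi_1-\varphi_2)\right)+O(\tau^2).
$$

The bracket is positive almost everywhere, so its $n$-th power has a positive average. The residue $\Psi(\tau)$ of $\Phi_1$ at $s=2\kappa_\nu$ is therefore not identically zero. Up to a holomorphic function, $\rho$ equals $\Psi(t-2\kappa_\nu)\ln(t-2\kappa_\nu)$ near $2\kappa_\nu$. Its radius of convergence is thus exactly $2\kappa_*$.

### C. Perfectly conducting spheres

Mie's solution gives the backscattering amplitude for either polarization as

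$$
f_\alpha=\frac1{2\kappa}\sum_{l\ge1}(2l+1)\left[\frac{\mathrm i_l}{\mathrm k_l}-\frac{(\xi\mathrm i_l)'}{(\xi\mathrm k_l)'}\right],
$$

and $f=2f_1f_2$. For $l=1$ the bracket equals

$$
\frac{e^{2\xi}}2\left[\frac{\xi-1}{\xi+1}+\frac{\xi^2-\xi+1}{\xi^2+\xi+1}\right].
$$

There are three poles on the unit circle: a magnetic one at $-1$, and electric ones at $\xi_\pm=e^{\pm2\pi i/3}$. All other resonances lie outside this circle (Appendix B). For equal radii, $m=2$, and the constants $D_\nu/R^2$ are $\frac92e^{-4}$ and $-\frac32e^{4\xi_\pm}\xi_\pm^{-2}$. Equation (3.5) gives

$$
b_j=\frac{(j-2)!}{2^j}\left[\frac{9(-1)^j}{e^4}+\frac6{e^2}\cos\!\left(2\sqrt3-\frac{2\pi(j-1)}3\right)+O(1/j)\right].\tag{4.6}
$$

This proves the divergence stated in Ref. [2]. The table compares Eq. (4.6) with the last five coefficients published there, for which $b_j=-c_{j-7}$.

| $j$ | 12 | 13 | 14 | 15 | 16 |
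|---|---|---|---|---|---|
| $2^jb_j/(j-2)!$ from Ref. [2] | 0.97 | −1.95 | 0.81 | 0.30 | −0.75 |
| Leading term of Eq. (4.6) | 0.77 | −0.93 | 0.33 | 0.44 | −0.61 |

The corrections are still sizable at these orders, but all five signs agree. The irregular pattern comes from interference between the electric and magnetic dipole resonances.

### D. Objects of general shape

Consider two congruent objects in a scalar field. Suppose that their resonances of modulus $\kappa_*$ are simple poles, and that at one of them the residue of the $\mathbb T$-matrix has rank one. The residue of $F(v,u)$ then factorizes as $\psi(v)\psi(u)$.

The function $\hat{\mathbf n}\mapsto\psi(e^{\kappa_\nu\hat{\mathbf n}\cdot\mathbf x})$ is real analytic on the unit sphere. It is not identically zero, since these waves generate all regular partial waves. Hence $D_\nu\neq0$, and the series diverges at the rate (3.6), for almost every pair of orientations.

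We have not proved divergence for every pair of shapes. The summation formulas (1.2) and (4.2) do not depend on it, and hold whether or not the series diverges.

## Appendix A: Bounds on the Amplitudes

We use the black box theorem of scattering theory [13]. It concerns a nonnegative self-adjoint operator that equals $-\nabla^2$ outside a ball in $\mathbb R^3$, and whose resolvent becomes compact when localized to that ball. The theorem states that the resolvent, taken between compactly supported sources, continues meromorphically to all $\kappa$.

For the scalar field, compactness is Rellich's theorem. For a conductor, we apply the theorem to the vector Laplacian with form $\|\operatorname{curl}w\|^2+\|\operatorname{div}w\|^2$ and zero tangential trace. Compactness is then Weber's theorem [14]; see also Strohmaier and Waters in Ref. [7]. Call its resolvent $G_H$, and let $G_D$ be the scalar Dirichlet resolvent. The Helmholtz decomposition gives

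$$
G=G_H-\kappa^{-2}\nabla G_D\operatorname{div}.
$$

So $G$ is meromorphic as a bilinear form on $C^1$ sources supported in a fixed ball.

Below, $\chi$ is a smooth cutoff that equals one near the object and is supported within $\epsilon/2$ of it.

**Scalar field.** Sobolev's inequality $\|w\|_6\le C\|\nabla w\|_2$ holds in the connected exterior. It bounds the localized $G$ as $\kappa\downarrow0$, so there is no pole at zero. In a sector, $\|G\|\le C/|\kappa|^2$. The localized $G$ is therefore bounded on every admissible set.

Take $\tilde u=\chi u_k^\pm$ in Eq. (2.1). Each source is bounded by a polynomial in $|\kappa|+|\gamma|$ times the supremum of $|e^{\pm\mathbf K\cdot\mathbf x}|$ on the support of $\chi$. This yields Eqs. (2.4) and (2.5).

**Electromagnetic field.** Here both $G$ and the second polarization vector are singular at $\kappa=0$. Reversing $q$ and $\hat{\mathbf q}$ together changes only the sign of the wave. Since $(\gamma-q)(\gamma+q)=\kappa^2$, we may therefore assume $|\gamma-q|\le|\kappa|$. We use the identity

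$$
\frac{\mathbf K\times\hat{\boldsymbol\varphi}}{\kappa}=\frac{i\mathbf K}{\kappa}-\frac{\gamma-q}{\kappa}\,(\hat{\mathbf q}+i\hat{\mathbf z}).
$$

It shows that each wave has the form $\kappa^{-1}\nabla\psi+w$, where $\psi$ and $w$ are bounded multiples of $e^{\pm\mathbf K\cdot\mathbf x}$. Choose

$$
\tilde u=\kappa^{-1}\nabla(\chi\psi)+\chi w,\qquad \mathbf g=\operatorname{curl}\tilde u,\qquad \mathbf h=\kappa\tilde u .
$$

The fields $\mathbf g$ and $\mathbf h$, with their derivatives, obey the same type of bound as the scalar sources, and contain no inverse power of $\kappa$. Moreover,

$$
J_u=\operatorname{curl}\mathbf g+\kappa\mathbf h,\qquad \langle J_v,\tilde u\rangle=\langle\mathbf g',\mathbf g\rangle+\langle\mathbf h',\mathbf h\rangle ,
$$

where primes refer to $v$.

The other term of Eq. (2.1) involves only $\operatorname{curl}G\operatorname{curl}$, $\kappa G\operatorname{curl}$, its transpose, and $\kappa^2G$. By the spectral theorem, all four are bounded on $L^2$ uniformly in a sector. Their meromorphic continuations thus have no pole at zero, and are bounded on every admissible set. Equations (2.4) and (2.5) follow as before.

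## Appendix B: Lowest Resonances of a Sphere

Write $\mathrm k_l=e^{-\xi}\theta_l(\xi)/\xi^{l+1}$, where

$$
\theta_0=1,\qquad\theta_1=1+\xi,\qquad\theta_{l+1}=(2l+1)\theta_l+\xi^2\theta_{l-1}.
$$

Consecutive polynomials have no common zero. With $\beta=1/\zeta$ and $r_l=\theta_l/\theta_{l-1}$, the resonance conditions are

$$
\xi=-1-\beta\quad(l=0),\qquad r_l=-\frac{\xi^2}{l+1+\beta}\quad(l\ge1).\tag{B.1}
$$

The value $\beta=\infty$ gives the Dirichlet and magnetic resonances, and $\beta=-1$ gives the electric ones.

**A bound for $l\ge3$.** The increasing cubic $\theta_3=\xi^3+6\xi^2+15\xi+15$ has its real zero in $(-3,-2)$. Its other zeros therefore satisfy $|\xi|^2>5$. On $|\xi|=2$, with $y=\cos\arg\xi$,

$$
|\theta_3|^2-|\theta_2|^2=48\,(1+y)(20y^2+29y+11)\ge0 .
$$

The maximum principle gives $|r_3|\ge1$ for $|\xi|\le2$. The recurrence $r_{l+1}=2l+1+\xi^2/r_l$ extends this bound to all $l\ge3$.

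**Dirichlet and conducting spheres.** For $|\xi|\le1$, the ratio $r_2=1+(1+\xi)+(1+\xi)^{-1}$ has real part at least one. For $\beta=\infty$ or $-1$ and $l\ge2$, the right side of Eq. (B.1) has modulus at most $1/2$ in this disc. So only $l=1$ resonates there.

**Robin spheres, $0\le\beta<\infty$.** The $l=1$ polynomial is $\xi^2+(2+\beta)(1+\xi)$. It equals $1$ at the $l=0$ resonance, and it has a double zero only for $\beta=2$. Let $\xi_1$ be the smallest modulus of its zeros. Their product gives $\xi_1^2\le2+\beta$. Its values at $-1$, $-3/2$ and $-2$ then show that $\xi_1\le2$ always, and that $\xi_1<3/2$ if $\beta>4$.

For $l\ge3$ and $|\xi|\le\xi_1$, the right side of Eq. (B.1) has modulus less than one. There is thus no resonance with $l\ge3$ in this disc.

For $l=2$ the polynomial is $(3+\beta)\theta_2+\xi^2(1+\xi)$. A real zero $\xi=-y$ satisfies

$$
3+\beta=\frac{y^2(y-1)}{y^2-3y+3}.
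$$

Since $\beta\ge0$, this forces $1.7<y<3+\beta$. The identity

$$
(1+y^2)(y^2-3y+3)-y^2(y-1)=y^2(y-2)^2+y^2-3y+3>0
$$

gives $y^2>2+\beta\ge\xi_1^2$.

If the other two zeros are not real, the product of all three gives them $|\xi|^2=3y(y-1)/(y^2-3y+3)$. This exceeds $3$, which settles the case $\beta>4$. For $\beta\le4$ we have $1.7<y<7$, and it exceeds $4$. All resonances with $l\ge2$ therefore have modulus greater than $\xi_1$.
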